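# Fast intensity-only reconstruction of programmable interferometers: nearly minimal protocols and nearly optimal accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

A programmable interferometer with $N$ modes and $K$ mixing layers can be reconstructed by linear algebra from $K$ full transfer matrices. If only output intensities are measured, the known optimization-free algorithm needs $2K-1$ configurations. We show that $K+4$ suffice for a generic, possibly lossy, device with $K\le N$. We prove that the exact minimum for lossless devices is $K+1$, even if the configurations are chosen adaptively. We also find the noise sensitivity to leading order. At a fixed measurement time, one linear correction based on additional random configurations lowers the mean prediction infidelity by a factor of order $KN$. The resulting error is optimal up to a factor that tends to one for large $N$.

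## 1. Introduction

Interferometers built from alternating static and tunable layers tolerate large fabrication errors [1]. Programming such a chip requires a model of its static layers, which cannot be probed one by one. The model is usually fitted by nonconvex optimization, either to transfer matrices [2] or directly to output powers, as in recent experiments [3, 4]. A linear regression model is also known, but its size grows exponentially with the depth [5].

Bantysh et al. [6] replaced the fit by eigendecompositions. Their algorithm uses full transfer matrices of $K$ configurations. Tomography with controlled inputs and intensity detectors [7] is simpler, but it leaves an unknown phase on every row of every measured matrix. Bantysh, Chernyavskiy, Fldzhyan and Bogdanov [8] removed these phases by measuring each nontrivial configuration together with its conjugate. This raises the count to $2K-1$, and their simulations show a loss of accuracy. To our knowledge, it remains the best optimization-free method for such data.

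We keep the measurement model of [8] and improve both the count and the accuracy. Section 2 recalls the fast algorithm. In Section 3 we show that, for $K\le N$, four extra configurations remove the unknown phases for all layers together. Section 4 proves that $K+1$ is the exact minimum. In Sections 5 and 6 we bound the error of the earlier protocols from below and give a nearly optimal one. All results are analytical.

## 2. Fast reconstruction algorithm

The transfer matrix is
$$V=\Phi_{K+1}U_K\Phi_K\cdots\Phi_2U_1\Phi_1 ,$$
where $K\ge2$, the mixing layers $U_k$ are unknown invertible $N\times N$ matrices, and the phase layers $\Phi_k$ are controllable diagonal unitary matrices. The two outer phase layers provide no additional information, so we set them to $I$. A *configuration* is a choice of $\Phi_2,\dots,\Phi_K$. Layer $m$ is *active* if $\Phi_m\ne I$.

In terms of the cumulative matrices $C_m=U_K\cdots U_m$,
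$$V=A_K\cdots A_2\,C_1,\qquad A_m=C_m\Phi_mC_m^{-1}.\tag{1}$$
The algorithm of [6] first measures $C_1$, with no layer active. It then activates one layer at a time and obtains the columns of $C_m$ as eigenvectors of $VC_1^{-1}=A_m$. Finally, $U_m=C_{m+1}^{-1}C_m$ for $m<K$, and $U_K=C_K$. If $M$ columns are resolved per configuration, the protocol has
$$L_F=1+(K-1)\lceil N/M\rceil$$
configurations. For $M=N$ the active layer has the phases $2\pi(n-1)/(N+1)$, $n=1,\dots,N$, and $L_F=K$.

Intensity-only tomography returns $\tilde V=DV$, where the diagonal unitary matrix $D$ is unknown and depends on the configuration. The method of [8] handles this with $2L_F-1$ configurations.

No such measurement can detect the substitution
$$U_k\to\Lambda_kU_k\Lambda_{k-1}^{-1},\tag{2}$$
where $\Lambda_k$ are invertible diagonal matrices, $\Lambda_0=I$, and $\Lambda_K$ is unitary. Reconstruction is therefore understood up to (2). Using $\Lambda_K$, we may assume that the matrix measured with no active layer is exactly $C_1$. Every other measurement then gives
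$$X=\tilde VC_1^{-1}=D\,A_K\cdots A_2 .\tag{3}$$

We say that a property holds for a *generic* device if it holds outside the zero set of a nonzero polynomial in the entries of the $U_k$. This zero set has measure zero among invertible layers. It also has measure zero among unitary layers, because $U(N)$ is connected and Zariski dense in $GL(N,\mathbb C)$.

## 3. Intensity-only measurements

Let $c_m$ be the first column of $C_m$, and let $b_m$ be the first row of $C_m^{-1}$. Suppose that $c_m$ is known up to a factor and has no zero entries. If only layer $m$ is active and its first mode has the phase $\varphi_1$, then $Xc_m=e^{i\varphi_1}Dc_m$. Hence
$$D_{ii}=e^{-i\varphi_1}\frac{(Xc_m)_i}{(c_m)_i}.\tag{4}$$
Thus one vector per layer turns all the data of the fast algorithm into full tomography. We now show that two *pilot* configurations yield these vectors for many layers at once.

**Pilot configurations.** Let $N\ge3$ and $g=\lfloor 2(N-1)/3\rfloor$. Take a group of $h\le g$ inner phase layers and relabel them $1,\dots,h$ in the order of propagation. Put $\lambda_j=e^{2\pi ij/(h+1)}$.

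In the first pilot configuration, the first mode of layer $j$ gets the phase factor $\lambda_j$, for every $j$. In the second one it gets $\bar\lambda_j$. All other phases are zero. By (3), we measure $X=DP$ and $X'=D'P'$, where
$$P=A_h\cdots A_1,\qquad A_j=I+(\lambda_j-1)c_jb_j ,$$
and $P'$ is the same product with $\bar\lambda_j$.

Let $\mathsf C$ be the $N\times h$ matrix with columns $c_j$, and let $\mathsf B$ be the $h\times N$ matrix with rows $b_j$. Telescoping gives
$$P-I=\sum_j(\lambda_j-1)\,A_h\cdots A_{j+1}\,c_jb_j .$$
The vector $A_h\cdots A_{j+1}c_j$ equals $c_j$ plus a combination of $c_{j+1},\dots,c_h$. Therefore
$$P=I+\mathsf CT\mathsf B,\qquad P'=I+\mathsf CT'\mathsf B,\tag{5}$$
where $T$ and $T'$ are lower triangular, with diagonal entries $\lambda_j-1$ and $\bar\lambda_j-1$. This is the compact representation familiar from products of Householder reflections [9].

Since $b_jc_j=1$, we have $A_j^{-1}=I+(\bar\lambda_j-1)c_jb_j$. Inversion reverses the order of the factors, so $P^{-1}$ and $P'^{-1}$ have the form (5) with *upper* triangular matrices. Their diagonal entries are $\bar\lambda_j-1$ and $\lambda_j-1$, respectively.

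For a set $\mathcal J$ of $h+1$ modes, let $\mathsf C_{\mathcal J^c}$ consist of the rows of $\mathsf C$ outside $\mathcal J$. We assume three conditions:

1. $\mathsf C$ has rank $h$ and no zero entries.
2. All $h\times h$ minors of $\mathsf B$ are nonzero.
3. For every $\mathcal J$, the matrix obtained by stacking $\mathsf C_{\mathcal J^c}T$ and $\mathsf C_{\mathcal J^c}T'$ has rank $h$.

**Removing the output phases.** As in classical factor analysis [10], we recover a diagonal term from off-diagonal blocks of low rank. From both $X$ and $X'$, take the block with columns in $\mathcal J$ and rows outside $\mathcal J$, and stack the two blocks. They contain no diagonal entries. By (5), the stack equals
$$\begin{pmatrix}\mathsf C_{\mathcal J^c}T\\ \mathsf C_{\mathcal J^c}T'\end{pmatrix}\mathsf B_{\mathcal J}$$
up to nonzero row factors, where $\mathsf B_{\mathcal J}$ consists of the columns of $\mathsf B$ in $\mathcal J$.

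By condition 3, the kernel of the stack is the kernel of $\mathsf B_{\mathcal J}$. By condition 2, it is spanned by a single vector $v$ with no zero entries. Extend $v$ by zeros outside $\mathcal J$. Then $\mathsf Bv=0$, so $Pv=P'v=v$ and
$$D_{ii}=\frac{(Xv)_i}{v_i},\qquad D'_{ii}=\frac{(X'v)_i}{v_i},\qquad i\in\mathcal J.\tag{6}$$
Covering all modes by $\lceil N/(h+1)\rceil$ such sets gives $D$ and $D'$, and hence $P$ and $P'$.

**Separating the layers.** Denote the pseudoinverse by $+$ and form
$$Z=(P'-I)(P-I)^+,\qquad Z_-=(P'^{-1}-I)(P^{-1}-I)^+ .$$
Both $\mathsf C$ and $\mathsf B$ have full rank, so (5) gives $Z=\mathsf CT'T^{-1}\mathsf C^+$. The matrix $T'T^{-1}$ is lower triangular, with the distinct diagonal entries
$$z_j=\frac{\bar\lambda_j-1}{\lambda_j-1}=-\bar\lambda_j .$$
Collect the eigenvectors of $Z$ for $z_1,\dots,z_h$ into a matrix $Y$. Then $Y=\mathsf C\Delta_\downarrow$, where $\Delta_\downarrow$ is invertible and lower triangular.

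In the same way, the eigenvectors of $Z_-$ for $-\lambda_1,\dots,-\lambda_h$ form $Y_-=\mathsf C\Delta_\uparrow$, where $\Delta_\uparrow$ is invertible and upper triangular. Consequently,
$$Y^+Y_-=\Delta_\downarrow^{-1}\Delta_\uparrow .$$
The LU factorization of this known matrix exists without pivoting and is unique. Its unit lower triangular factor is $\mathcal L=\Delta_\downarrow^{-1}\operatorname{diag}(\Delta_\downarrow)$. Thus
$$Y\mathcal L=\mathsf C\,\operatorname{diag}(\Delta_\downarrow),\tag{7}$$
which gives every $c_j$ up to a factor.

**The conditions are generic.** The matrices $C_m$ are independent coordinates on the set of devices. Any pair $(c,b)$ with $bc=1$ can occur: complete $c$ to an invertible matrix by a basis of $\ker b$. Each condition follows from the nonvanishing of finitely many rational functions. It is therefore enough to give one example for each condition, and for each $\mathcal J$ separately. We choose examples with $\mathsf B\mathsf C=I$.

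For condition 1, take any suitable $\mathsf C$ and a left inverse $\mathsf B$. For condition 2, take any suitable $\mathsf B$ and a right inverse $\mathsf C$.

For condition 3, note that $\mathsf B\mathsf C=I$ gives $T=\operatorname{diag}(\lambda_j-1)$ and $T'=\operatorname{diag}(z_j)T$. Let the rows of $\mathsf C_{\mathcal J^c}$ be $(z_1^{2s},\dots,z_h^{2s})$ for $s=0,\dots,N-h-2$. Choose the other $h+1$ rows so that $\mathsf C$ has full rank. Up to row order, the stack is then a Vandermonde matrix with distinct nodes, multiplied by $T$. It has $2(N-h-1)\ge h$ rows, because $h\le g$. So its rank is $h$.

It remains to split the $K-1$ inner layers into groups of size at most $g$. We apply (6) and (7) to each group, remove the remaining output phases by (4), and run the algorithm of Section 2. Each group and each single-layer configuration costs $O(N^3)$ operations. Since $2g\ge N-1$, we have proved the following.

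**Theorem 1.** *For $N\ge3$, a generic interferometer, lossless or lossy, is reconstructed exactly from intensity-only tomography of*
$$L=L_F+2\left\lceil\frac{K-1}{\lfloor 2(N-1)/3\rfloor}\right\rceil$$
*configurations, in $O(LN^3)$ operations and without optimization. If $K\le N$, then $L\le L_F+4$. In particular, $L\le K+4$ for $M=N$.*

This is less than $2K-1$ whenever $6\le K\le N$. For $N=K=30$ the count falls from 59 to 34. The values of the pilot phases are used only to sort eigenvalues, so they need not be calibrated precisely.

## 4. Minimal number of configurations

From now on the layers are unitary. Put $d=N^2-N$. A measurement result is a unitary matrix modulo row phases, that is, a point of a compact connected manifold $\mathcal F$ of dimension $d$.

The unitary transformations (2) act freely on the devices. Hence the devices modulo (2) form a compact manifold $\Theta$ of dimension $Kd$. Each configuration $\varphi$ defines a smooth map $f_\varphi:\Theta\to\mathcal F$.

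Counting parameters leaves open whether $K$ configurations are enough. We exclude this by a parity argument. Topological obstructions of a different kind are known in state tomography [11].

**Theorem 2.** *Let $N,K\ge2$.*

*(a) No procedure that measures at most $K$ configurations identifies almost every device. This remains true if each configuration is chosen as a function of the previous results.*

*(b) There is a list of $K+1$ configurations whose results identify almost every device.*

*Proof of (a).* Suppose that a procedure is correct outside a null set $\mathcal N\subset\Theta$. We may assume that it makes exactly $K$ measurements. We choose their results one by one.

After $j$ results we keep a nonempty submanifold $\Theta_j$ of devices consistent with them, such that $\mathcal N\cap\Theta_j$ is null in $\Theta_j$. It will be of one of two types:

- (A) compact, without boundary, and of dimension $(K-j)d$;
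- (B) of dimension greater than $(K-j)d$.

Start with $\Theta_0=\Theta$, and let $f$ be the next measurement restricted to $\Theta_j$.

Suppose that $\Theta_j$ has type (A) and $f$ has rank $d$ somewhere. Then the image of $f$ contains an open set. By the theorems of Sard and Fubini, the image contains a regular value whose fibre meets $\mathcal N$ in a null subset of that fibre. This fibre is $\Theta_{j+1}$, and it has type (A).

In every other case, work near a point where $f$ has its maximal rank $r\le d$. There $f$ is a projection in suitable coordinates. Fubini's theorem gives a local fibre that meets $\mathcal N$ in a null subset. Its dimension is $\dim\Theta_j-r>(K-j-1)d$, so it has type (B).

If $\Theta_K$ has type (B), it has positive dimension and contains two points outside $\mathcal N$.

If $\Theta_K$ has type (A), it is a nonempty finite set disjoint from $\mathcal N$. It is a regular fibre of the last measurement $f_\varphi:\Theta_{K-1}\to\mathcal F$, and $\Theta_{K-1}$ has type (A). For a smooth map from a compact manifold without boundary to a connected manifold of the same dimension, the parity of a regular fibre is a homotopy invariant [12, §4]. Move $\varphi$ continuously to the first measured configuration. The map for that configuration is constant on $\Theta_{K-1}$, so the parity is even. Again $\Theta_K$ contains two points outside $\mathcal N$.

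In both cases these two devices give the same results, and the procedure cannot be correct on both.

*Proof of (b).* Measure the $K$ configurations of Section 2 with $M=N$. Consider a device $x$ for which, for all $m\ge2$, the matrix $C_m$ has no zero entries and all principal minors of $A_m$ are nonzero. Both conditions are generic; for the second one, $C_m=I$ is an example.

Let $x'$ give the same results, and use (2) to make $C_1'=C_1$. Then $A_m'=DA_m$ for some diagonal $D$, and $DA_m$ has a prescribed spectrum. Only finitely many $D$ have this property, by a theorem of Friedland [13].

We recall the short argument. The coefficients of the characteristic polynomial of $DA_m$ are, up to sign,
$$\sum_{|\mathcal I|=k}\det(A_m)_{\mathcal I\mathcal I}\prod_{i\in\mathcal I}D_{ii},\qquad k=1,\dots,N.$$
These homogeneous polynomials have no common zero $D\ne0$, as one sees by taking $k$ equal to the number of nonzero entries of $D$. Prescribing their values therefore defines a projective variety with no points at infinity, which is finite. Each $D$ fixes the columns of $C_m'$ up to phases. So only finitely many $x'\ne x$ give the same results.

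Each such $x'$ differs from $x$ in some configuration. Suppose otherwise, and activate a single mode of layer $m$, with phase $\theta$. Let $c$ and $c'$ be the corresponding columns of $C_m$ and $C'_m$. Then
$$I+(e^{i\theta}-1)c'c'^\dagger=D_\theta\,[\,I+(e^{i\theta}-1)cc^\dagger].$$
The off-diagonal entries show that $D_\theta$ is the same for all $\theta\in(0,2\pi)$. Letting $\theta\to0$ gives $D_\theta=I$, so $c'c'^\dagger=cc^\dagger$. This holds for all columns and layers, which means $x'=x$.

The equality $f_\varphi(x)=f_\varphi(x')$ is an analytic condition on $\varphi$, so it fails for almost every $\varphi$. Thus, for almost every $x$, almost every additional configuration excludes all the remaining $x'$. The set of exceptional pairs $(x,\varphi)$ is semialgebraic, hence measurable. By Fubini's theorem, almost every fixed $\varphi$ works for almost every $x$. ∎

The last part of the proof also shows that the ambiguity in (a) is physical, since two distinct generic devices make different predictions. For $K\le N$, the fast protocol of Theorem 1 is within three configurations of the minimum.

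## 5. Benchmarking methodology

We adopt the noise model of [8]. In a protocol with $L$ configurations, each matrix is replaced by
$$\operatorname{proj}[V+\sigma\mathcal G],\qquad \sigma=\varepsilon\sqrt L,$$
before its row phases are discarded. Here $\operatorname{proj}$ is the projection onto unitary matrices. The real and imaginary parts of the entries of $\mathcal G$ are independent standard normal variables, drawn anew for each configuration. The factor $\sqrt L$ keeps the total measurement time fixed.

We also use the prediction fidelity of [8], which for unitary matrices reads
$$\tilde F=\Big(\frac1N\sum_n\big|(V_{\rm pred}V_{\rm true}^\dagger)_{nn}\big|\Big)^2 .$$
In place of the 95th percentile of the infidelity, we take its mean over the noise and over uniformly random test configurations. Our benchmark is the leading coefficient
$$R=\lim_{\varepsilon\to0}\varepsilon^{-2}\,\mathbb E\,(1-\tilde F).$$

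We compare *regular* estimators. These are exact on the noiseless data of all devices near the true one, and differentiable at the true noiseless data.

**Local coordinates.** Perturb the layers as $U_k\to e^{G_k}U_k$, where $G_k$ is anti-Hermitian with zero diagonal. These are local coordinates on $\Theta$, since (2) removes the diagonal parts successively for $k=1,\dots,K$. With the Frobenius inner product, $G=(G_1,\dots,G_K)$ is a vector in $\mathbb R^p$, where $p=Kd$.

Let $\Pi$ set the diagonal of a matrix to zero. To first order, the measurement result changes by
$$H_\varphi G=\Pi(\delta V\,V^\dagger)=\Pi\sum_kW_kG_kW_k^\dagger,\tag{8}$$
where $W_k=U_K\Phi_K\cdots U_{k+1}\Phi_{k+1}$ and $W_K=I$.

In the same coordinates the first-order noise is $\sigma\Pi(\mathcal GV^\dagger-V\mathcal G^\dagger)/2$. This is $\sigma$ times a standard normal vector in $\mathbb R^d$. Expanding the fidelity gives
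$$1-\tilde F=\|H_\varphi G\|^2/N+O(\|G\|^3).$$

Let $\mathbf H$ be the stack of the $L$ matrices $H_\varphi$ of a protocol. Let $E$ be the derivative of a regular estimator with respect to the data. Exactness gives $E\mathbf H=I$. The infidelity is bounded and the noise has Gaussian tails, so the limit defining $R$ is given by the linearization:
$$R=\frac LN\operatorname{Tr}(QEE^T),\qquad Q=\mathbb E_\varphi\,H_\varphi^TH_\varphi .\tag{9}$$

**The matrix $Q$ is diagonal.** Take $k<k'$ in (8). The $k'$-th term does not involve $\Phi_{k+1}$, while the average of $\Phi_{k+1}G_k\Phi_{k+1}^\dagger$ is zero. So different layers are orthogonal on average.

For $k<K$, averaging over $\Phi_{k+1}$ also removes the products of different entries of $G_k$. For $k=K$ the term is simply $G_K$. Hence
$$G^TQG=\sum_k\sum_{a\ne b}q_{kab}\,|(G_k)_{ab}|^2,\qquad q_{kab}=1-\mathbb E\sum_i|(W_k)_{ia}|^2|(W_k)_{ib}|^2 .$$
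Put $s_i=|(W_k)_{ia}(W_k)_{ib}|$. Columns $a$ and $b$ of $W_k$ are orthonormal, so $\sum_is_i\le1$ and $s_i\le\sum_{j\ne i}s_j$. It follows that $s_i\le1/2$ and $\sum_is_i^2\le1/2$.

Moreover, $\sum_a|(W_k)_{ia}|^4\ge1/N$ for each row $i$, so $\sum_{a\ne b}q_{kab}\ge d-(N-1)=(N-1)^2$. We obtain
$$\tfrac12I\preceq Q\preceq I,\qquad \operatorname{Tr}Q\ge K(N-1)^2 .\tag{10}$$
Finally, each of the $K$ blocks of $H_\varphi$ is a contraction. For every configuration this gives
$$\|H_\varphi\|^2\le K,\qquad \operatorname{Tr}H_\varphi^TH_\varphi\le p .\tag{11}$$

## 6. Analytical results

The bounds (10) suggest using random configurations, which probe all layers at once. Such configurations serve as training data in [2]. Here they enter a single linear correction, an instance of the one-step method of asymptotic statistics [14, §5.7].

1. Obtain a preliminary model $\hat U_k$ by Theorem 1 with $M=N$.
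2. Measure $n$ independent, uniformly random configurations. For each one, multiply the rows of $\tilde V\hat V^\dagger$ by phases that make its diagonal positive, where $\hat V$ is the predicted matrix. Call the anti-Hermitian part of the result $r_l$.
3. With $H_l$ evaluated at the preliminary model, solve
$$\Big(\sum_{l=1}^nH_l^TH_l\Big)G=\sum_{l=1}^nH_l^Tr_l,\tag{12}$$
and output $e^{G_k}\hat U_k$.

With noisy data, step 1 is read in the usual way. Kernels are replaced by least singular vectors, and matrices of rank $h$ by truncated singular value decompositions. Eigenvalues are matched to the nearest expected values. The matrices $C_m$ are normalized column by column and projected onto unitary matrices.

**Theorem 3.** *In the noise model of Section 5, the following statements hold.*

*(a) For every list of configurations and every regular estimator,*
$$R\ge K(N-1)\,(1-1/N)^2 .$$

*(b) If at most one layer is active in each configuration, as in [8] for every $M$, then every regular estimator has*
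$$R\ge\frac{(K-1)^2(N-1)^2}{4N}.$$
*For the configurations of [8] with $M=N$,*
$$R\ge\frac{(K-1)(2K-1)(N-1)(N+2)}{48}.$$

*(c) Let $N\ge3$, $0<t,\delta<1$ and $n=\lceil6Kt^{-2}\ln(2p/\delta)\rceil$. For a generic device, with probability at least $1-\delta$ over the random configurations, the corrected estimator is regular and*
$$R\le\frac{1+t}{1-t}\,K(N-1).$$

*Proof.* Let $S$ be any injective linear map into $\mathbb R^p$. We have $E\mathbf HS=S$. Inserting the orthogonal projector onto the range of $\mathbf HS$ between $E$ and $E^T$ gives the Gauss–Markov inequality
$$EE^T\succeq S\,(S^T\mathbf H^T\mathbf HS)^{-1}S^T.\tag{13}$$

(a) Take $S=I$ and put $J=\mathbf H^T\mathbf H/L$. By (11), $\operatorname{Tr}J\le p$. Equations (9) and (13), the Cauchy–Schwarz inequality and (10) give
$$NR\ge\operatorname{Tr}(QJ^{-1})\ge\frac{(\operatorname{Tr}Q^{1/2})^2}{\operatorname{Tr}J}\ge\frac{(\operatorname{Tr}Q)^2}{p}\ge\frac{K(N-1)^3}{N}.$$

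(b) Keep $C_1$ fixed and perturb $C_m\to C_me^{\Gamma_m}$ for $m\ge2$, where $\Gamma_m$ is anti-Hermitian with zero diagonal. Let $S$ map $(\Gamma_m)$ to the corresponding first-order $G$.

If only $\Gamma_m$ is nonzero, the layers before $U_{m-1}$ do not change, and $U_{m-1}\to e^{-\Gamma_m}U_{m-1}$. Hence $G_{m-1}=-\Gamma_m$. The same observation, applied to the first nonzero $\Gamma_m$, shows that $S$ is injective. By (10), every diagonal entry of $S^TQS$ is at least $1/2$.

If the active layer is $m$ and $\Phi_m=\operatorname{diag}(\mu_a)$, then (1) gives
$$\delta V\,V^\dagger=C_m(\Gamma_m-\Phi_m\Gamma_m\Phi_m^\dagger)C_m^\dagger .$$
Its squared norm is $\sum_{a\ne b}|\mu_a-\mu_b|^2|(\Gamma_m)_{ab}|^2$. Let $w_{mab}$ be the sum of $|\mu_a-\mu_b|^2$ over the configurations in which layer $m$ is active. Then $S^T\mathbf H^T\mathbf HS$ is bounded above by the diagonal matrix with entries $w_{mab}$. Equations (9) and (13) yield
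$$R\ge\frac L{2N}\sum_{m=2}^K\sum_{a\ne b}\frac1{w_{mab}} .\tag{14}$$
Since $\sum_{a,b}|\mu_a-\mu_b|^2\le2N^2$, the $(K-1)d$ numbers $w_{mab}$ sum to at most $2N^2L$. The sum of their reciprocals is therefore at least $(K-1)^2d^2/(2N^2L)$. This proves the first bound.

In [8] with $M=N$, we have $L=2K-1$ and $w_{mab}=2|\mu_a-\mu_b|^2$. The $\mu_a$ are all but one of the $(N+1)$-th roots of unity. For a primitive root $\omega$,
$$\sum_{j=1}^N|1-\omega^j|^{-2}=\frac{N(N+2)}{12}.$$
Summing over all $N+1$ roots and removing the ordered pairs that contain the missing root gives
$$\sum_{a\ne b}|\mu_a-\mu_b|^{-2}=\frac{(N-1)N(N+2)}{12}.$$
Substitution into (14) proves the second bound.

(c) We use the matrix Chernoff inequality [15, Theorem 1.1] in the following form. Take $n$ independent positive semidefinite $p\times p$ matrices, each with mean $I$ and norm at most $\rho$. Their average has its spectrum in $[1-t,1+t]$, except with probability at most $2p\,e^{-nt^2/(3\rho)}$.

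By (10) and (11), this applies to $Q^{-1/2}H_l^TH_lQ^{-1/2}$ at the true device, with $\rho=2K$. Thus, with probability at least $1-\delta$, the matrix $J_n=n^{-1}\sum_lH_l^TH_l$ satisfies
$$(1-t)Q\preceq J_n\preceq(1+t)Q.\tag{15}$$

For a generic device, step 1 uses only simple eigenvalues, separated groups of singular values and nonzero pivots. So its error $G^{(0)}$ is of first order in the noise. Let $\xi_l$ be the standard normal noise vector of configuration $l$. Up to second-order terms,
$$r_l=-H_lG^{(0)}+\sigma\xi_l .$$
The correction (12) cancels $G^{(0)}$ and leaves the error $\sigma(nJ_n)^{-1}\sum_lH_l^T\xi_l$, again up to second-order terms. For noiseless data of nearby devices, step 1 is exact and the correction vanishes. Hence the estimator is regular, and $EE^T=(nJ_n)^{-1}$.

Step 1 uses at most $3K$ configurations, so $L/n\le1+t$. By (9) and (15),
$$R=\frac L{nN}\operatorname{Tr}(QJ_n^{-1})\le\frac{1+t}{1-t}\,\frac pN=\frac{1+t}{1-t}\,K(N-1).\qquad∎$$

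By (10) and (15), the condition number of (12) is at most $2(1+t)/(1-t)$ in the limit of small noise. Conjugate gradients therefore solve it at a rate independent of $N$ and $K$, using $O(nKN^3)$ operations per iteration.

The proof of (14) did not use the projection $\Pi$ in the data. So the first bound in (b) also applies to the full-tomography algorithm of [6]. In this noise model, activating one layer at a time costs a factor of order $K$, whereas (c) shows that intensity-only data can come close to the bound (a).

As $t\to0$, the improvement over [8] with $M=N$ is at least $(K-1)(2K-1)(N+2)/(48K)$, or about $KN/24$. For $N=K=30$, the formulas give:

| Protocol | Coefficient $R$ |
|---|---|
| Configurations of [8], $M=N$ | $>33\,000$ |
| Corrected estimator, $t\to0$ | $\le870$ |
| Any regular protocol | $>812$ |

## 7. Conclusion

For $K\le N$, the loss of output phases costs the fast algorithm at most four configurations, in place of the doubling in [8]. The exact minimum for lossless devices is $K+1$. With $O(Kt^{-2}\log(KN/\delta))$ further configurations and the same total measurement time, one linear correction gives a prediction error within a factor $\frac{1+t}{1-t}\big(\frac N{N-1}\big)^2$ of the optimum among regular estimators.

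These results have several limitations:

- The pilot method needs generic mixing layers, which excludes sparse meshes. It also assumes that one phase in a layer can be changed without crosstalk.
- The minimal count and the minimal error are reached by different protocols.
- Theorem 3 assumes calibrated phases and concerns the leading order in $\varepsilon$. We have not bounded the noise level at which higher orders become important.
- We do not know an efficient algorithm that uses exactly $K+1$ configurations.
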